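\documentclass[aps,prd,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,slashed,bm}
\begin{document}
\title{QCD Corrections Beyond NLO to Inclusive $B_c^*$ Production\\ in $Z^0$ Decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the next-to-leading order (NLO) width of $Z^0\to B_c^*+\bar c+b$ in non-relativistic QCD (NRQCD) in two ways. First, we obtain and sum all terms $\alpha_s^{n+2}n_l^n$, where $n_l$ counts the light flavors. Second, we derive the linear infrared term, which fixes the leading renormalon. It contains a color-transfer part that neither the quark masses nor the standard NRQCD matrix elements absorb. Both results are derived for arbitrary masses and evaluated at leading power in $1/m_Z^2$. After matching to NLO and normalizing to the $B_c^*$ decay constant, the scale dependence falls from about $\pm20\%$ to $\pm5\%$, and the width is $111\pm14$ keV, with scale and parametric errors.

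\vspace{5mm}\noindent{\bf PACS number(s):} 13.38.Dg, 14.40.Nd, 12.39.Jh, 12.38.Cy.
\end{abstract}
\maketitle

\section{Introduction}

Mesons made of two different heavy quarks are a clean testing ground for non-relativistic QCD (NRQCD) \cite{NRQCD}. The vector state $B_c^*$ has now been observed \cite{ATLAS}, and a $Z$ factory would produce it in large numbers.

The decays $Z^0\to B_c^{(*)}+\bar c+b$ were studied at leading order (LO) in Refs.~\cite{CC,BCY}. Jiang, Chen and Qiao \cite{JCQ} calculated the next-to-leading order (NLO) correction for $B_c^*$, and Refs.~\cite{Zheng,Ke} confirmed it. The fragmentation functions are known at NLO \cite{FF} and at relative order $v^2$ \cite{Sang,YZ}. The latest analysis \cite{Ke} finds $123.7^{+45.1}_{-46.0}$ keV at NLO, and $138.0^{+50.6}_{-32.0}$ keV when the scale is fixed by the principle of maximum conformality (PMC). The errors come mainly from the charm pole mass, the wave function and, at fixed order, the scale. A next-to-next-to-leading order (NNLO) result exists for $J/\psi+c\bar c$ at $B$ factories \cite{NNLO}, but we know of none for $B_c^*$.

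In this work we determine the highest power of the number $n_l$ of light flavors at every order, starting with the $n_l^2$ term at NNLO. We also derive the term linear in an infrared regulator, which controls the factorial growth of the series. This is not a complete NNLO calculation: the $n_l^1$ and $n_l^0$ terms at that order remain unknown.

Our methods build on earlier work. Bubble chains and their relation to a gluon mass were developed in Refs.~\cite{BLM,Neubert,BB} and applied to quarkonium annihilation in Refs.~\cite{BC,BodwinChen}. In electromagnetic decays the leading renormalon cancels against matrix elements through order $v^2$ \cite{BC}. Ref.~\cite{MMNO} used the Low--Burnett--Kroll (LBK) theorem to find linear terms in open top production. Color transfer between a quarkonium and an associated heavy quark was introduced by Nayak, Qiu and Sterman \cite{NQS}, who found infrared poles at two loops. We show that it leaves a linear term at one loop, even in the color-singlet $S$-wave coefficient at order $v^0$.

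Section II prepares the Born quantities. Section III derives the higher order corrections, and section IV supplies the integrals. Numerical results follow in section V, and section VI concludes.

\section{Leading Order Contribution}

We consider $Z^0\to B_c^*(p_0)+\bar c(p_5)+b(p_6)$ in the meson rest frame. The constituents $c(p_3)$ and $\bar b(p_4)$ have three-momenta $\bm q$ and $-\bm q$. We write $M=m_b+m_c$, $r=m_c/M$ and $\bar r=1-r$, and denote the meson mass by $M_H$.

The Born amplitude is $\alpha_s({\cal A}_b+{\cal A}_c)$. The two diagrams in ${\cal A}_b$ have a $Zb\bar b$ vertex and a gluon of virtuality $t=(p_3+p_5)^2$. Those in ${\cal A}_c$ have a $Zc\bar c$ vertex and virtuality $t'=(p_4+p_6)^2$. Let $W(\bm q)$ be the squared amplitude for a color-singlet, spin-triplet pair, summed over spins and colors.

At leading power in $M^2/m_Z^2$, the width is $\Gamma(Z\to b\bar b)P_b+\Gamma(Z\to c\bar c)P_c$, where the fragmentation probabilities are related by $m_b\leftrightarrow m_c$ \cite{BCY}. We need the integrand of $P_b$ through first order in $\bm q$. In units $m_c=1$, let $n=(1,\hat{\bm n})$ point along $\bm p_6$, and define
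\begin{gather}
Q=p_3+p_5,\quad K=p_0+p_5,\quad D=K^2-m_b^2,\quad \omega=n\cdot p_5,\quad \ell=n\cdot Q,\quad \kappa=n\cdot K,\nonumber\\
x=1+p_5^0=1+\cosh\chi,\qquad p=|\bm p_5|=\sinh\chi,\qquad z=\frac1{1+r\omega}.
\end{gather}
Emission from the recoiling $b$ quark is eikonal. The charge-conjugated fragmenting line is $\bar u(p_4)X/t$, with
\begin{equation}
X=J\cdot j+\frac{\slashed j\slashed Q}{D},\qquad J=\frac{2K}{D}-\frac n\ell,\qquad j^\mu=\bar u(p_3)\gamma^\mu v(p_5).
\end{equation}
Using $Q\cdot j=0$ one finds
\begin{equation}
\tfrac14{\rm Tr}[\slashed p_4X\slashed n\bar X]=\kappa|J\cdot j|^2-\frac{t\,|n\cdot j|^2}{\ell D}+j\cdot j^*\,\frac{t\kappa-\ell D}{D^2},
\end{equation}
and the charm spin sum replaces $j^\mu j^{*\nu}$ by $4(p_3^\mu p_5^\nu+p_5^\mu p_3^\nu-tg^{\mu\nu}/2)$.

The triplet projector $(3+\bm\sigma_c\cdot\bm\sigma_{\bar b})/4$ also requires the spin correlation. In the gauge $n\cdot A=0$ it is the contraction of the antisymmetric quark tensors, which are proportional to $\epsilon^{\mu\nu\alpha\beta}s_\alpha Q_\beta$ and $\epsilon^{\mu\nu\alpha\beta}s'_\alpha(Q-Dn/2\kappa)_\beta$. Altogether $W\propto T/(xt^2)$, where $T=3\Sigma_0+\Sigma_s$ and
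\begin{align}
\Sigma_0&=\frac{x}{m_b}\bigg\{2\kappa\Big[\sigma\Big(\frac tD-\sigma\Big)-\frac{tK^2}{D^2}+\frac{t\kappa}{D\ell}\Big]-\frac{2t\omega(\ell-\omega)}{\ell D}-\frac{(t+2)(t\kappa-\ell D)}{D^2}\bigg\},\nonumber\\
\Sigma_s&=-\frac{4x\kappa}{D^2}\sum_{i=1}^3\bigg\{(s_i\cdot Q)(s_i'\cdot Q)-t\,s_i\cdot s_i'+\frac{D\,s_i'\cdot n}{2\kappa}\Big(s_i\cdot Q-\frac t\ell\,s_i\cdot n\Big)\bigg\}.
\label{sig}
\end{align}
Here $\sigma=J\cdot p_5$. To first order the spin vectors are $s_i=(q_i,\bm e_i)$ and $s_i'=(-q_i/m_b,\bm e_i)$.

At $\bm q=0$ we have $t=2x$, $D=2x/r$, $\ell=1+\omega$, $\kappa=1/(rz)$ and $\sigma=1/\ell-\bar r/x$. Hence
\begin{gather}
T=\frac{2x\omega(3+2r\ell+r^2\ell^2)}{\ell^2}+\frac{12\bar r}{\ell}-3+8r+4r^2-2r(1+2r)\ell-\frac{6\bar r}{xz},\label{T}\\
P_b=\frac{\alpha_s^2C_F^2|\Psi(0)|^2}{4N_cm_c^3}\int_2^\infty\frac{dx}{x^3}\,\rho(x),\qquad \rho(x)=\int_{e^{-\chi}}^{e^\chi}d\omega\,z^3T,\label{P}
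\end{gather}
where $\Psi(0)$ is the wave function at the origin. This agrees with Ref.~\cite{BCY}. The $x$ integral equals $2g(r)$, with
\begin{equation}
g=\frac{24+109r-126r^2+174r^3+89r^4}{15\bar r^5}+\frac{r(7-4r+3r^2+10r^3+2r^4)}{\bar r^6}\ln r .
\end{equation}

At first order in $\bm q$, the spin vectors change, $\delta t=-2\bm p_5\cdot\bm q$ and $\delta\ell=-\hat{\bm n}\cdot\bm q$, while $K$ and $p_5$ stay fixed. Eq.~(\ref{sig}) then gives $\delta T=T_p\,\bm p_5\cdot\bm q+T_n\,\hat{\bm n}\cdot\bm q$, with
\begin{align}
\bar rT_p={}&-\frac{6-4r\bar r}{\ell}-r(3-2r)-\frac{2r(1-2r)}z+\frac{3+4r\bar r}{xz},\nonumber\\
\bar rT_n={}&x\Big[-\frac{12\bar r}{\ell^3}+\frac{18-28r+4r^2}{\ell^2}+\frac{8r(2-r)}\ell+r+2r^2\Big]\nonumber\\
&+\frac{12\bar r^2}{\ell^2}-\frac{12\bar r(1-2r)}\ell-13r+10r^2 .\label{Tpn}
\end{align}

\section{Corrections Beyond Next-to-Leading Order}

\subsection{The Running-Coupling Terms}

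Every light-quark loop costs at least one power of $\alpha_s$. Additional gluons, including those which produce a real light pair, cost further powers without a factor $n_l$. The terms $\alpha_s^{n+2}n_l^n$ therefore come only from vacuum polarization in the Born gluon. Loops attached to the $Z^0$ carry sums of electroweak charges and are not counted as powers of $n_l$.

Summing the bubbles in the $\overline{\rm MS}$ scheme gives, for arbitrary masses,
\begin{equation}
\Gamma_{\rm chain}=\frac{\alpha_s^2}{6m_Z}\int d{\rm PS}_3\sum\bigg|\frac{{\cal A}_b}{1+a(L_t-i\pi)}+\frac{{\cal A}_c}{1+a(L_{t'}-i\pi)}\bigg|^2,\label{chain}
\end{equation}
where $d{\rm PS}_3$ is the three-body phase space, $a=\beta_0\alpha_s(\mu)/4\pi$ and $L_t=\ln(t/\mu^2)-5/3$. The exact statement concerns the part $-2n_l/3$ of $\beta_0$. Restoring the full $\beta_0$ is the usual prescription \cite{BB}. Both gluons are timelike, so the integral meets no Landau pole.

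At leading power each fragmentation term is thus multiplied by
\begin{equation}
S=\Big\langle\frac1{(1+aL_t)^2+\pi^2a^2}\Big\rangle\sim\sum_{n\ge0}c_na^n,\qquad c_n=\frac{(-1)^n}\pi\,{\rm Im}\big\langle(L_t+i\pi)^{n+1}\big\rangle ,\label{S}
\end{equation}
where the average has the weight (\ref{P}). Define $\Phi(u)=\int dx\,x^{-3}\rho(x)(x/2)^{-u}$. Then
\begin{equation}
c_n=\frac{d^{n+1}}{du^{n+1}}\bigg[\frac{\sin\pi u}\pi\Big(\frac{e^{5/3}\mu^2}{4m_c^2}\Big)^u\frac{\Phi(u)}{\Phi(0)}\bigg]_{u=0}.\label{cn}
\end{equation}
To find $\Phi$, we integrate (\ref{T}) first over $x\ge\ell^2/2\omega$. The result is $\Phi=4^{1+u}\sum_{k=2}^6C_kH_k$, with
\begin{gather}
H_k(u)=\int_0^\infty\! d\omega\,\frac{z^3\omega^{2+u}}{\ell^{k+2u}}=B(3+u,k+u)\,{}_2F_1(3,3+u;k+3+2u;\bar r),\nonumber\\
C_2=\frac{r^2}{1+u},\qquad C_3=\frac{2r}{1+u}-\frac{2r(1+2r)}{2+u},\qquad C_6=\frac{12\bar r^2}{3+u},\nonumber\\
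C_4=\frac3{1+u}-\frac{3-8r-4r^2}{2+u}-\frac{12r\bar r}{3+u},\qquad C_5=\frac{12\bar r}{2+u}-\frac{12\bar r(1-2r)}{3+u}.\label{Phi}
\end{gather}
Eqs.~(\ref{cn}) and (\ref{Phi}) give every coefficient in closed form. The NNLO one is $c_2=3\langle L_t^2\rangle-\pi^2$. Scale setting at NLO cannot determine it, since it uses only $\langle L_t\rangle$.

\subsection{The Linear Infrared Term}

We normalize the width to the decay constant,
\begin{equation}
R=\frac{\Gamma}{f^2M_H^2},\qquad\langle0|\bar b\gamma^\mu c|B_c^*\rangle=fM_H\epsilon^\mu .
\end{equation}
In the matching, the meson is replaced by a free color-singlet $^3S_1$ pair of invariant mass $M_H$. Let $R_0(m_b,m_c,M_H)$ be the tree value, which is analytic in $M_H$ at threshold. The NLO coefficient is evaluated at $M_H=M$ with pole masses.

Give the gluon a small mass $\lambda$. For $j=5,6$, let $v_j=(w_j,\bm v_j)$ be the four-velocity of the open quark, and put $\bm u_j=w_j\bm v_j/(w_j^2-1)$. We will show that, for arbitrary masses, the term linear in $\lambda$ at NLO is
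\begin{gather}
\delta_\lambda R=\alpha_s\lambda\bigg[\frac{C_F}2\Big(\frac\partial{\partial m_b}+\frac\partial{\partial m_c}\Big)R_0\Big|_{M_H}-\frac{R_0}{2N_c}\,\frac{\int d{\rm PS}_3\,\Xi}{\int d{\rm PS}_3\,W}\bigg],\label{lin}\\
\Xi=(\bm u_5-\bm u_6)\cdot\nabla_{\bm q}W-\Big(\frac1{m_c}-\frac1{m_b}\Big)\Big(\frac1{w_5^2-1}-\frac1{w_6^2-1}\Big)W,\label{Xi}
\end{gather}
with everything taken at $\bm q=0$.

Terms nonanalytic in $\lambda^2$ come from gluon momenta $l=O(\lambda)$. The Born propagators are far off shell throughout the phase space. They form a smooth hard vertex, which depends on the $\lambda$-independent masses
\begin{equation}
\hat m_i=m_i+\tfrac12C_F\alpha_s\lambda .\label{mhat}
\end{equation}
This is the known linear term of the pole mass \cite{BB}. Through first subleading order in $l$, the LBK theorem writes the gluon coupling as a sum over the four quark legs, including emission from inside the vertex \cite{MMNO}. Each end of the gluon is therefore assigned either to the pair or to an open quark, and there are three cases.

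{\it 1. Both ends on open quarks.} The pair acts as a colorless particle. Use time-ordered perturbation theory, with masses $\hat m_i$, in the rest frame of the recoiling system. The integral over $p_0$ supplies a smooth weight $\varphi$ for the energy of that system. As in Ref.~\cite{Sterman}, consider a graph with intermediate energies $E_1,\dots,E_N$ between the two hard vertices. The sum over its cuts is
\begin{equation}
\sum_i\frac{\varphi(E_i)}{\prod_{k\ne i}(E_i-E_k)} .
\end{equation}
This divided difference stays smooth when energies coincide. The gluon integral is thus $\int d^3l/l^0$ times a smooth function of $l^0$ and $\bm l$, and its first nonanalytic term is $\lambda^2\ln\lambda$. The only linear effect is that the open quarks enter with masses $\hat m_i$.

{\it 2. Both ends on the pair.} In real emission the eikonal terms cancel in each amplitude, which leaves a quadratic term. Virtual exchange preserves the color of the pair and gives the matrix elements of local singlet NRQCD operators.

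The leading operator, with its Coulomb singularity, cancels between $\Gamma$ and $f^2$. Operators with one spatial derivative have the wrong parity. Those of the next dimension give $O(\lambda^2)$ unless enhanced by Coulomb exchange, and the angular average then leaves only the $S$-wave operator $\bm q^2$. With $m_r=m_bm_c/M$, its relative matrix element in dimensional regularization is
\begin{equation}
\int\frac{d^3l}{(2\pi)^3}\,\bm l^2\,\frac{2m_r}{\bm l^2}\,\frac{4\pi C_F\alpha_s}{\bm l^2+\lambda^2}=-2m_rC_F\alpha_s\lambda=2m_r(M_H-\hat m_b-\hat m_c).
\end{equation}
This is the Gremm--Kapustin relation \cite{GK}. The right side is the value of $\bm q^2$ for a free pair with masses $\hat m_i$ and invariant mass $M_H$. Cases 1 and 2 together therefore give $R_0(\hat m_b,\hat m_c,M_H)$, whose expansion is the first term of (\ref{lin}).

{\it 3. One end on each.} Let a constituent with momentum $p_i=m_iv$ and color charge $e_i=g_sT_i^a$ absorb momentum $l$ from a field $A$. Its leg contributes
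\begin{equation}
e_i\,\bar u(p_i)\frac{2p_i\cdot A-\slashed A\slashed l}{l^2-2p_i\cdot l+i0}\,N(p_i-l),
\end{equation}
where ${\cal M}=\bar uN$ is the Born amplitude. Gauge invariance adds the contact term $-e_i\bar u\,A\cdot\partial_iN$, with $\partial_i=\partial/\partial p_i$. Expansion in $l$ gives
\begin{gather}
\delta{\cal M}=-e_i\frac{v\cdot A}{v\cdot l}{\cal M}-\Delta_i\cdot\partial_i{\cal M}-\tfrac12(\partial_i\cdot\Delta_i){\cal M}+\text{magnetic term},\nonumber\\
\Delta_i^\mu=-e_i\frac{l^\mu\,v\cdot A-A^\mu\,v\cdot l}{v\cdot l-i0}.
\end{gather}
The electric part of $[\slashed A,\slashed l]$ supplies the derivative of the spinor. Integrated over $l$, $\Delta_i^\mu$ is the classical impulse $e_i\int_0^\infty d\tau\,F^{\mu\nu}(\tau v)v_\nu$.

After the singlet projection $e_c=-e_{\bar b}$, so the eikonal terms cancel. The other end of the gluon is then needed only in the eikonal approximation. The virtual graph contains the time-ordered propagator, and the real graph contains the Wightman function with opposite sign and the same color factor. Their sum is the retarded propagator. Thus $A$ is the real, retarded field of the open quarks. Each moves radially away from the pair, so the magnetic field at the pair vanishes. Adding the complex conjugate gives
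\begin{equation}
\delta W=-\sum_{i=c,\bar b}\partial_i\cdot(\Delta_iW).\label{flow}
\end{equation}

The $\lambda$-dependent part of the retarded propagator is $G(y)=-\lambda J_1(\lambda\sqrt{y^2})/(4\pi\sqrt{y^2})$ inside the forward light cone. A unit charge on line $j$ produces $A^\mu=v_j^\mu\phi$, with $\phi(y)=\int_0^\infty ds\,G(y-sv_j)$. Its electric field is $-w_j\nabla\phi-\bm v_j\partial_0\phi$. The second term integrates to zero along the pair's trajectory, since $\phi$ vanishes at both ends. For the first term, $\int_0^\infty ds\,J_1(s)/s=1$ gives
\begin{equation}
\int_0^\infty\frac{d\tau}\tau\,\phi(\tau v)=-\frac\lambda{4\pi}\int_0^{w_j-\sqrt{w_j^2-1}}\!\frac{ds}{\sqrt{1-2sw_j+s^2}}=-\frac\lambda{8\pi}\ln\frac{w_j+1}{w_j-1}.
\end{equation}
Its gradient in $\bm v$ is $\int d\tau\,\nabla\phi$, and $\nabla_{\bm v}w_j=-\bm v_j$. Therefore
\begin{equation}
\bm\Delta_i=\alpha_s\lambda\sum_jT_i\cdot T_j\,\bm u_j,\qquad
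\partial_i\cdot\Delta_i=-\frac{\alpha_s\lambda}{m_i}\sum_jT_i\cdot T_j\Big(2+\frac1{w_j^2-1}\Big),\label{kick}
\end{equation}
where the divergence follows from the covariant form $u_j=w_j(v_j-w_jv)/(w_j^2-1)$.

In every Born diagram, both $c\bar c$ and $b\bar b$ are octets. With the singlet projection this implies
\begin{equation}
T_c\cdot T_{\bar c}=T_{\bar b}\cdot T_b=-T_c\cdot T_b=-T_{\bar b}\cdot T_{\bar c}=\frac1{2N_c}.
\end{equation}
Inserting these values in (\ref{flow}) and (\ref{kick}) gives the second term of (\ref{lin}).

The expansions fail in two shrinking regions. An open quark within velocity $\lambda/m$ of the pair has phase space $O(\lambda^3)$ and a correction at most $O(\alpha_sm/\lambda)$. The strip of width $\lambda$ at maximal recoil mass, where $\varphi$ has a square-root edge, has phase space $O(\lambda^{3/2})$. Both contribute $o(\lambda)$, which completes the derivation.

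As a check, consider two slow particles created at a point, with reduced mass $m$, relative momentum $k$ and potential $\alpha e^{-\lambda s}/s$ at separation $s$. To first order their rate is multiplied by $1-(2m\alpha/k)\arctan(2k/\lambda)$. The linear term $m\alpha\lambda/k^2$ agrees with (\ref{flow}) and (\ref{kick}) applied to these two particles.

\subsection{The Leading Renormalon}

We now evaluate (\ref{lin}) for $\bar b$ fragmentation. Ref.~\cite{YZ} gives the fragmentation function of a free pair, up to a constant, as $2M_H(d^{(0)}+d^{(2)}\bm q^2/M^2)/M^4$, with $d^{(0)}$ and $d^{(2)}$ in its Eqs.~(33) and (37). In the same normalization, the $S$-wave vector current gives
\begin{equation}
f^2M_H^2\propto2M_H\Big[1-\bm q^2\Big(\frac1{4m_c^2}+\frac1{4m_b^2}-\frac1{6m_bm_c}\Big)\Big].
\end{equation}
Let $\vartheta=-4r^2\bar r\int dz\,d^{(2)}/\int dz\,d^{(0)}$. Since $\bm q^2=2m_r(M_H-M)$, to first order
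\begin{equation}
R_0\propto\frac{g(r)}{m_c^3M}\Big[1-\zeta\,\frac{M_H-M}{2m_c}\Big],\qquad\zeta=\vartheta-\bar r-\frac{r^2}{\bar r}+\frac{2r}3 .\label{R0}
\end{equation}

In the color-transfer term $w_6\to\infty$, so $\bm u_5-\bm u_6=(x-1)\bm p_5/p^2-\hat{\bm n}$. The products of this vector with $\bm p_5$ and $\hat{\bm n}$ are $\omega$ and $(\ell-x\omega)/p^2$. Using (\ref{Tpn}) and (\ref{R0}) we obtain
\begin{gather}
\frac{\delta_\lambda R}{R_0}=\frac{\alpha_s\lambda}{m_c}\Big(\frac{C_F}2\eta-\frac\xi{2N_c}\Big),\qquad\eta=\zeta-3-2r+r(1-2r)\frac{g'}g,\label{etaxi}\\
\xi=\frac1{2g}\int_2^\infty\frac{dx}{x^3}\,\tilde\rho,\qquad
\tilde\rho=\int_{e^{-\chi}}^{e^\chi}\!d\omega\,z^3\Big[\omega T_p+\frac{2\omega T}x+\frac{(\ell-x\omega)T_n-(1-2r)T/\bar r}{p^2}\Big].\nonumber
\end{gather}
For $r\to0$, the integrals of section IV give
\begin{equation}
\eta=\frac{29}{126},\qquad\xi=\frac{1537}{168}-\frac{15\pi^2}{16}=-0.104 .\label{static}
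\end{equation}
The color-transfer term therefore survives the phase space integration.

The width is inclusive in the decay products of the soft gluon, so the standard correspondence with bubble chains applies \cite{BB}. Dressing that gluon produces the large-order terms
\begin{equation}
\frac R{R_0}\supset-\frac{2e^{5/6}}\pi\,\frac\mu{m_c}\Big(\frac{C_F}2\eta-\frac\xi{2N_c}\Big)\,n!\,\Big(\frac{\beta_0}{2\pi}\Big)^n\alpha_s^{n+1}.\label{large}
\end{equation}
By (\ref{mhat}), the use of short-distance masses at fixed $M_H$ removes the $\eta$ term exactly. The $\xi$ term remains. The linear terms of the masses and of the singlet matrix elements have already been used, and the diagonal octet matrix elements start at $\lambda^2$, because they need a subleading vertex on each side of the cut.

\section{Technical Details of the Integration}

At fixed $x$, the required integrals are $I_{mk}=\int d\omega\,\ell^{-m}z^k$. The identity $1/z=\bar r+r\ell$ gives $\bar rI_{mk}=I_{m,k-1}-rI_{m-1,k}$. Put $h=\bar r^2+2rx$ and $\Lambda=\ln[(e^\chi+r)/(1+re^\chi)]$. The starting values are
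\begin{gather}
I_{00}=2p,\qquad I_{10}=\chi,\qquad I_{20}=2I_{30}=p/x,\nonumber\\
I_{01}=(\chi-\Lambda)/r,\qquad I_{02}=2p/h,\qquad I_{03}=p(h+1-r^2)/h^2 .
\end{gather}
Both $\rho$ and $\tilde\rho$ are thus elementary. In particular,
\begin{align}
\rho={}&\frac{2\Lambda}{\bar r^4}\big[(3+4r+2r^2)x+6\bar r^2\big]\nonumber\\
&-p\Big[\frac{12+6r-r^2+r^3}{\bar r^3}+\frac{1+25r-8r^2}{\bar rh}+\frac{12\bar r}{xh}-\frac{\bar r^3(1+r)}{h^2}\Big].
\end{align}

At $r=0$ we have $2g=16/5$ and
\begin{equation}
\frac{\tilde\rho}3=\Big[p\Big(2+\frac{14}x+\frac8{x^2}\Big)-\chi\Big(6+\frac8x\Big)\Big]+\frac{p(16x-4+4/x)-\chi(6x^2+4x)}{p^2}.
\end{equation}
Substitute $y=\tanh(\chi/2)$, so that $x=2/(1-y^2)$, $p=xy$ and $dx=px\,dy$. Then $\int dx\,p/x^k=\frac13,\frac1{15},\frac2{105}$ for $k=3,4,5$, and $\int dx\,\chi/x^k=\frac16,\frac2{45}$ for $k=3,4$. With the weight $x^{-3}$, the square bracket integrates to $25/63$. The remainder gives
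\begin{equation}
\int_0^1dy\Big[\frac{16}x-\frac4{x^2}+\frac4{x^3}-\frac\chi y\Big(\frac6x+\frac4{x^2}\Big)\Big]=\frac{983}{105}-\pi^2,
\end{equation}
where we used $\int_0^1dy\,\chi/y=\pi^2/4$. The sum, multiplied by $15/16$, is $\xi$ in (\ref{static}).

Rewriting $d^{(2)}$ of Ref.~\cite{YZ} in terms of $\ell$ gives $\vartheta=\sum_{k=2}^8b_kH_k(0)/(9\bar rg)$. At $r=0$ the coefficients are $b_k=(0,0,99,228,264,336,-576)$, so $\vartheta=533/126$ and $\eta=29/126$. At the physical value $r=15/64$,
\begin{align}
b_k&=(2.534,\ 4.861,\ 94.02,\ 181.94,\ 100.42,\ -121.85,\ -197.92),\nonumber\\
10^2H_k(0)&=(88.965,\ 21.089,\ 7.3964,\ 3.2947,\ 1.7172,\ 0.9982,\ 0.6281).
\end{align}
With $g=0.6969$ and $g'/g=-1.739$, this yields $\vartheta=3.226$ and $\zeta=2.545$.

The remaining integrands are even and analytic in $\chi$, so the trapezoidal rule converges exponentially. We evaluated them by hand with unit step, and Table~\ref{tab1} lists the first terms. Including the tail, the first row sums to $1.3939$, against the exact $2g=1.3938$. The second sums to $-0.420$, with half weight at $\chi=0$.

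\begin{table}[h]
\caption{Integrands in $\chi$ for $r=15/64$.}\label{tab1}
\begin{tabular}{|c||c|c|c|c|c|c|c|}\hline
$\chi$&0&1&2&3&4&5&6\\\hline
$p\rho/x^3$&0&0.3351&0.5079&0.3173&0.1429&0.0567&0.0215\\
$p\tilde\rho/x^3$&$-0.3351$&$-0.2192$&$-0.0574$&0.0103&0.0097&0.0030&0.0007\\\hline
\end{tabular}
\end{table}

\section{Numerical Results}

We keep the inputs of Ref.~\cite{JCQ}: $m_c=1.5$ GeV, $m_b=4.9$ GeV, $\Psi(0)=0.3615\ {\rm GeV}^{3/2}$, and the two-loop five-flavor coupling with $\Lambda_{\rm QCD}=214$ MeV and $\beta_0=23/3$. We add $M_H=6.339$ GeV \cite{ATLAS} and $f=422(13)$ MeV, obtained from $f_{B_c}=427(6)$ MeV and $f/f_{B_c}=0.988(27)$ \cite{HPQCD}. Our width scales as $f^2$, so a newer determination such as Ref.~\cite{lattice} can be inserted directly.

At $\mu=2m_b$ the leading-power Born width is $94.2$ keV, of which $1.3\%$ is $c$ fragmentation. The exact value is $89.56$ keV \cite{JCQ}. We therefore use the exact LO and NLO widths, and apply the leading-power formulas only to the corrections beyond them.

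Averaged over both channels, $\bar L\equiv\langle L_t\rangle=\ln(\mu_*^2/\mu^2)$ with $\mu_*=2.55$ GeV. The second and third central moments are $1.25$ and $2.4$, so
\begin{equation}
c_1=-2\bar L,\qquad c_2=3\bar L^2-6.1,\qquad c_3=-4\bar L^3+24.5\bar L-9.4 .
\end{equation}
At $\mu=2m_b$ the NNLO term is $+18\%$ of the LO width. At $\mu=\mu_*$, where scale setting omits it, it is about $-15\%$.

For $\bar b$ fragmentation, which we use for the whole width in the following estimates,
\begin{equation}
\eta=-1.14,\qquad\xi=-0.30 .
\end{equation}
The prefactor in (\ref{large}) is then $1.04\,\mu/m_c$. A pole-mass ambiguity of $0.1$ GeV corresponds to $7.6\%$ in the removable $\eta$ term and to $0.5\%$ in the color-transfer term.

The matched width is
\begin{equation}
\Gamma={\cal N}\,\Gamma_{\rm LO}\,S\Big(1+\hat c\,\frac{\alpha_s}\pi\Big),\qquad
{\cal N}=\frac{f^2M_H^2}{12M|\Psi(0)|^2}\Big[1-\zeta\frac{M_H-M}{2m_c}\Big]=0.750,\label{match}
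\end{equation}
in which $\Psi(0)$ cancels. The constant $\hat c$ is fixed by the NLO result. At $\mu=2m_b$, Ref.~\cite{JCQ} gives $\Gamma_{\rm NLO}/\Gamma_{\rm LO}=1+5.795\,\alpha_s/\pi$. The one-loop factor in $f$ is \cite{current}
\begin{equation}
1-\frac{\alpha_s}\pi\Big(\frac83-\frac{m_b-m_c}M\ln\frac{m_b}{m_c}\Big)=1-2.038\,\frac{\alpha_s}\pi .
\end{equation}
The NLO coefficient of $R$ is thus $9.87$. The factor $S$ already contains $-\beta_0\bar L/2=10.33$, which leaves $\hat c=-0.46$.

\begin{table}[h]
\caption{Widths in keV. The LO and NLO entries are from Ref.~\cite{JCQ}, continued to $2m_c$ by the renormalization group. The column ${\rm NLO}_f$ is Eq.~(\ref{match}) truncated at NLO.}\label{tab2}
\begin{tabular}{|c|c||c|c|c||c|c|}\hline
$\mu$&$\alpha_s$&LO&NLO&${\rm NLO}_f$&$S$&Eq.~(\ref{match})\\\hline
$2m_c$&0.2460&173.5&128.9&138.2&0.929&116.4\\
$2m_b$&0.1768&89.56&118.77&104.5&1.690&110.6\\
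28 GeV&0.1423&58.02&94.40&78.8&2.513&107.1\\
$m_Z/2$&0.1306&48.87&84.60&69.6&2.942&105.7\\\hline
\end{tabular}
\end{table}

The results are collected in Table~\ref{tab2}. We note three points.
\begin{itemize}
\item The spread over the four scales falls from $44$ keV to $11$ keV. The ${\rm NLO}_f$ column shows that this is due to the resummation.
\item The part of the NLO correction not contained in $S$ is only $2$--$4\%$.
\item Ref.~\cite{Ke} quotes a PMC scale of $2.9$ GeV, with exact masses and its own flavor prescription. We have not traced the difference from $\mu_*$. Shifting $L_t$ to that value and matching again changes the central width by $1\%$.
\end{itemize}

For the mass errors we use the Born dependence (\ref{R0}). We shift both masses together by $\pm0.1$ GeV. We separately vary $m_b-m_c$, which is free of the leading renormalon, by $\pm0.05$ GeV. This gives
\begin{equation}
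\Gamma=111\,^{+6}_{-5}\,(\mu)\pm8\,(m_b+m_c)\pm6\,(m_b-m_c)\pm7\,(f)\ {\rm keV},
\end{equation}
or a branching fraction of $(4.4\pm0.6)\times10^{-5}$ for one charge state.

These mass variations differ from those of Refs.~\cite{JCQ,Ke}. Varying $m_c$ alone by $\pm0.1$ GeV gives about $\mp15\%$, against $^{-19}_{+27}\%$ in Ref.~\cite{JCQ}. As in those works, the errors contain no separate allowance for uncalculated terms, here the rest of NNLO and the corrections of relative order $\alpha_sv^2$ and $v^4$.

\section{Summary and Conclusions}

We have obtained the terms $\alpha_s^{n+2}n_l^n$ of the $Z^0\to B_c^*+\bar c+b$ width for all $n$, in closed form at leading power in $M^2/m_Z^2$. Their sum, matched to NLO and normalized to the decay constant, gives $111\pm14$ keV and reduces the scale dependence by about a factor of four.

We have also derived the linear infrared term of the NLO coefficient for arbitrary masses. Short-distance masses at fixed meson mass remove most of it. A color-transfer term remains, so the renormalon cancellation known from electromagnetic quarkonium decays is incomplete in associated production. For $B_c^*$ the remaining ambiguity is about half a percent, and it would not limit a complete NNLO calculation.

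\begin{thebibliography}{99}
\bibitem{NRQCD} G.~T. Bodwin, E. Braaten and G.~P. Lepage, Phys. Rev. D {\bf 51}, 1125 (1995).
\bibitem{ATLAS} ATLAS Collaboration, arXiv:2605.16228.
\bibitem{CC} C.-H. Chang and Y.-Q. Chen, Phys. Rev. D {\bf 46}, 3845 (1992).
\bibitem{BCY} E. Braaten, K. Cheung and T.~C. Yuan, Phys. Rev. D {\bf 48}, R5049 (1993).
\bibitem{JCQ} J. Jiang, L.-B. Chen and C.-F. Qiao, Phys. Rev. D {\bf 91}, 034033 (2015), arXiv:1501.00338.
\bibitem{Zheng} X.-C. Zheng, C.-H. Chang, T.-F. Feng and Z. Pan, arXiv:1701.04561.
\bibitem{Ke} Q.-W. Ke, L. Guo, J. Zeng and X.-C. Zheng, arXiv:2610.21485.
\bibitem{FF} X.-C. Zheng, C.-H. Chang, T.-F. Feng and X.-G. Wu, arXiv:1901.03477.
\bibitem{Sang} W.-L. Sang, L.-F. Yang and Y.-Q. Chen, Phys. Rev. D {\bf 80}, 014013 (2009).
\bibitem{YZ} D. Yang and W. Zhang, arXiv:1905.02923.
\bibitem{NNLO} X. Chang, C. Zeng, B. Gong, J.-X. Wang and C. Li, arXiv:2610.39895.
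\bibitem{BLM} S.~J. Brodsky, G.~P. Lepage and P.~B. Mackenzie, Phys. Rev. D {\bf 28}, 228 (1983).
\bibitem{Neubert} M. Neubert, hep-ph/9412265.
\bibitem{BB} M. Beneke and V.~M. Braun, hep-ph/9411229; M. Beneke, Phys. Rept. {\bf 317}, 1 (1999).
\bibitem{BC} E. Braaten and Y.-Q. Chen, hep-ph/9710357.
\bibitem{BodwinChen} G.~T. Bodwin and Y.-Q. Chen, hep-ph/9807492; hep-ph/0106095.
\bibitem{MMNO} S. Makarov, K. Melnikov, P. Nason and M.~A. Ozcelik, JHEP {\bf 01}, 074 (2024).
\bibitem{NQS} G.~C. Nayak, J.-W. Qiu and G. Sterman, arXiv:0707.2973; arXiv:0711.3476.
\bibitem{Sterman} G. Sterman, Phys. Rev. D {\bf 17}, 2789 (1978).
\bibitem{GK} M. Gremm and A. Kapustin, Phys. Lett. B {\bf 407}, 323 (1997).
\bibitem{HPQCD} C. McNeile {\it et al.}, Phys. Rev. D {\bf 86}, 074503 (2012); B. Colquhoun {\it et al.}, arXiv:1503.05762.
\bibitem{lattice} N.~S. Dhindsa, D. Chakraborty and N. Mathur, arXiv:2611.01638.
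\bibitem{current} J. Lee, W.-L. Sang and S. Kim, arXiv:1011.2274.
\end{thebibliography}
\end{document}
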